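\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Lc modifications for generalized pairs]{Existence of log canonical modifications for generalized pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{log canonical modifications, generalized pairs, nef b-divisors}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bM}{\mathbf M}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\cN}{\mathcal N}
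\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
We determine when a normal variety $X$ with a boundary $B$ and an arbitrary nef $\R$-b-divisor $\bM$ has a log canonical modification. This happens exactly when, on some projective birational model $V$ with arbitrary normal singularities, a divisor $\bM_V+s(K_V+B_V)+D$ is relatively semi-ample, where $0\le s\le 1$ and $D\ge 0$ is supported on the boundary. The case $V=X$, $s=1$ extends the theorem of Fujino and Hashizume to all generalized pairs. The case $s=0$ puts no condition on $K_X+B$. We show that the range of $s$ is optimal and that both conditions on $D$ are needed. We also find all failures of existence in dimension two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

This paper concerns canonical partial resolutions for pairs that carry a nef part in the sense of Birkar and Zhang \cite{bz}.

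A surface is enough to see what the nef part changes. Let $X$ be an affine cone over an elliptic curve $E$, and let $Y\to X$ be its minimal resolution. The divisor $K_Y+E$ is trivial, so its relative ample model is $X$. Now add the pullback $M$ of a divisor $\alpha$ on $E$. If $\deg\alpha>0$, the ample model of $K_Y+E+M$ is $Y$. If $\alpha$ is torsion, it is $X$. If $\alpha$ has degree zero and is not torsion, there is no ample model. Some hypothesis is therefore unavoidable, and our aim is to find an exact one.

Without a nef part, the problem is now settled. Odaka and Xu \cite{ox} constructed the log canonical modification of $(X,B)$ when $K_X+B$ is $\Q$-Cartier. Fujino and Hashizume \cite[Theorem 1.1]{fh} allowed real coefficients, and assumed only that $K_X+\Delta$ is $\R$-Cartier for some $\Delta\ge B$ with the same support as $B$. Hashizume \cite{has} treated pseudo-lc pairs. The recent good minimal model theorem (\cite{openai}, \cite{hjl}), applied to a log resolution, removes every hypothesis on $(X,B)$.

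For generalized pairs this last argument is unavailable, since abundance fails. Dlt modifications exist (see \cite{fil}), but they are not unique and carry no relative ampleness. The closest results that we know of are the theorems of Liu and Xie \cite{lx} and of Hu and Liu \cite{huliu} on flips and good minimal models. They concern generalized pairs that are already log canonical.

\subsection{Existence of log canonical modifications}
A \emph{triple} $(X,B,\bM)$ consists of a normal variety $X$, an $\R$-divisor $B$ with coefficients in $[0,1]$, and an $\R$-b-divisor $\bM$ that is nef over $X$. No divisor on $X$ is assumed to be $\R$-Cartier, and $\bM$ need not be a positive combination of nef Cartier b-divisors. For a projective birational morphism $V\to X$ from a normal variety, $B_V$ denotes the birational transform of $B$ plus the reduced exceptional divisor. Such a morphism $Y\to X$ is a \emph{log canonical modification} of the triple if $(Y,B_Y,\bM)$ is a log canonical generalized pair and $K_Y+B_Y+\bM_Y$ is ample over $X$.

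\begin{thm}[Log canonical modifications]\label{main}
A triple $(X,B,\bM)$ has a log canonical modification if and only if there exist a projective birational morphism $V\to X$ from a normal variety, a real number $s\in[0,1]$, and an $\R$-divisor $D$ on $V$ such that
\begin{itemize}
\item[(i)] $D\ge 0$ and $\Supp D\subset\Supp B_V$, and
\item[(ii)] $\bM_V+s(K_V+B_V)+D$ is $\R$-Cartier and semi-ample over $X$.
\end{itemize}
\end{thm}

Necessity is clear. The content is sufficiency, where nothing is assumed about the singularities of $(V,B_V,\bM)$. The most useful case is $V=X$.

\begin{thm}\label{local}
Let $(X,B,\bM)$ be a triple. Assume that
\[
\bM_X+s(K_X+B)+D
\]
is $\R$-Cartier for some $s\in[0,1]$ and some $D\ge0$ with $\Supp D\subset\Supp B$. Then $(X,B,\bM)$ has a log canonical modification.
\end{thm}

For $\bM=0$, the case $s=1$ is \cite[Theorem 1.1]{fh}, and the case $s=0$ is the existence theorem for all ordinary pairs. For general $\bM$, the case $s=1$ reads as follows.

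\begin{cor}\label{cor-pair}
Let $(X,\Delta,\bM)$ be a generalized pair, and let $B\le\Delta$ be a boundary with $\Supp B=\Supp\Delta$. Then $(X,B,\bM)$ has a log canonical modification $f\colon Y\to X$. If $B$ is obtained from $\Delta$ by truncating the coefficients at $1$, then
\[
\Gamma=f^*(K_X+\Delta+\bM_X)-(K_Y+B_Y+\bM_Y)
\]
is effective, its support is the inverse image of the non-lc locus of $(X,\Delta,\bM)$, and $f$ is an isomorphism outside $\Supp\Gamma$.
\end{cor}

The next corollary makes no assumption on $B$.

\begin{cor}\label{cor-free}
A triple $(X,B,\bM)$ has a log canonical modification in each of the following cases.
\begin{itemize}
\item[(i)] $\bM_X$ is $\R$-Cartier, or $\bM$ is semi-ample over $X$.
\item[(ii)] $X$ is $\Q$-factorial.
\item[(iii)] $X$ is of klt type, that is, it is covered by open subsets that underlie klt pairs.
\end{itemize}
\end{cor}

Existence also passes to smaller data.

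\begin{cor}\label{cor-mono}
If $(X,B,\bM)$ has a log canonical modification, then so does $(X,B',t\bM)$ for every $t\in[0,1]$ and every boundary $B'\le B$ with $\Supp B'=\Supp B$.
\end{cor}

\subsection{Optimality}
None of the conditions on $s$ and $D$ can be removed.

\begin{thm}\label{sharp}
\begin{itemize}
\item[(i)] For every real number $s\notin[0,1]$, there is a three-dimensional triple with $\bM_X+s(K_X+B)\sim_\R0$ that has no log canonical modification.
\item[(ii)] For every $s\in[0,1]$, Theorem \ref{local} becomes false if either condition on $D$ is omitted.
\item[(iii)] In Corollary \ref{cor-free}, klt type cannot be replaced by log canonical singularities or by rational singularities.
\end{itemize}
\end{thm}

On surfaces, the opening example is essentially the only obstruction.

\begin{thm}\label{surface}
A two-dimensional triple $(X,B,\bM)$ has no log canonical modification if and only if there is a simple elliptic or cusp singularity $x\in X\setminus\Supp B$ such that $\bM$ is numerically trivial over $x$ and $\bM_X$ is not $\R$-Cartier at $x$.
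\end{thm}

\subsection{Methods}
As in \cite{ox}, we remove the lc centers lying over a bad closed set and then apply a theorem of Hacon--Xu type \cite{hx}. As in \cite{fh}, we use a linear relation to perturb the boundary. The idea of turning a nef part into a boundary is due to Hacon and Liu \cite{haconliu}. Two lemmas on nef b-divisors make these ideas work for arbitrary singularities. One is an estimate of Izumi type. The other is a descent theorem, proved by valuation theory. A cone construction then takes us from Theorem \ref{local} to Theorem \ref{main}.

Preprints from 2026 enter only at the ends of the interval. The good minimal model theorem is used only for $s=0$. Some such input is needed there, because the existence of log canonical modifications for all ordinary pairs implies non-vanishing \cite[Example 4.18]{has}. The paper \cite{huliu} is used only when $s=1$ and $\bM$ is not NQC.

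The paper is arranged as follows. Section \ref{sec2} fixes the language and describes log canonical modifications by b-divisors. Section \ref{sec3} contains the two lemmas. Theorem \ref{local} is proved in Section \ref{sec4}, and Theorem \ref{main} and the corollaries in Section \ref{sec5}. Section \ref{sec6} gives the counterexamples and treats surfaces.

All varieties are integral, separated and of finite type over $\mathbb C$. Divisors have real coefficients unless we say otherwise.

\section{Preliminaries}\label{sec2}

We use the terminology of \cite{km} and \cite{bz}.

\begin{defn}[b-divisors]
A \emph{model} of a normal variety $X$ is a normal variety $V$ with a projective birational morphism to $X$. A \emph{b-divisor} $\bD$ assigns a real number $\bD(v)$ to each prime divisor $v$ over $X$, in such a way that the trace $\bD_V$ on each model is a finite sum. An $\R$-Cartier divisor $L$ on $V$ defines a b-divisor $\overline L$ by pullback. Such a b-divisor is called \emph{$\R$-Cartier}, and is said to \emph{descend} to $V$. It is \emph{nef} (resp.\ \emph{semi-ample}) over $X$ if $L$ is. Thus nef b-divisors are $\R$-Cartier by definition. A b-divisor is \emph{NQC} if it is a non-negative combination of nef Cartier b-divisors.
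\end{defn}

We use the negativity lemma in the following form. If $\bQ$ is nef over $X$ and $L$ is an $\R$-Cartier divisor on a model $V$, then
\begin{equation}\label{neg}
\bQ_V\le L\quad\Longrightarrow\quad\bQ\le\overline L.
\end{equation}

\begin{defn}[Generalized pairs]
A \emph{generalized pair} $(X,\Delta,\bM)$ consists of a normal variety $X$, an effective divisor $\Delta$, and a b-divisor $\bM$ nef over $X$, such that $K_X+\Delta+\bM_X$ is $\R$-Cartier. It is \emph{log canonical} (\emph{lc}) if, for every model $g\colon V\to X$, the coefficients of $g^*(K_X+\Delta+\bM_X)-K_V-\bM_V$ are at most $1$.
\end{defn}

\begin{nota}
To a triple $(X,B,\bM)$ we attach the b-divisor $\bL$ with traces
\[
\bL_V=K_V+B_V+\bM_V.
\]
The triple $(V,B_V,\bM)$ has the same $\bL$. By definition,
\begin{equation}\label{lc}
(V,B_V,\bM)\text{ is lc}\iff\bL_V\text{ is $\R$-Cartier and }\overline{\bL_V}\le\bL.
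\end{equation}
A \emph{log resolution} of the triple is a smooth model $W$ such that $\bM$ descends to $W$ and $B_W$ has simple normal crossing support. Then $(W,B_W,\bM)$ is lc.
\end{nota}

The following is a form of the Fujita decomposition (cf.\ \cite{ambro}).

\begin{defn}[Positive parts]
For a b-divisor $\bD$, let $\cN(\bD/X)$ be the set of b-divisors $\bQ\le\bD$ that are nef over $X$. We call $\bD$ \emph{good over $X$} if this set has a greatest element $\bP$, and $\bP$ is semi-ample over $X$. We call $\bP$ the \emph{positive part}. The unique model to which $\bP$ descends with relatively ample trace is the \emph{ample model}. For an $\R$-Cartier divisor $L$ on a model, these terms refer to $\overline L$.
\end{defn}

\begin{rem}\label{basic}
(i) Goodness over $X$ is preserved by positive multiples and by $\sim_{\R,X}$.

(ii) If $(V,B_V,\bM)$ is lc, then $\cN(\bL_V/X)=\cN(\bL/X)$ by \eqref{neg} and \eqref{lc}.

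(iii) Suppose that an lc generalized pair on a model of $X$, with canonical divisor $L$, has a good minimal model $V$ over $X$, with canonical divisor $L'$. We allow $V$ to extract divisors, as in \cite{birkar}. Then $\overline L-\overline{L'}$ is effective and has zero trace on $V$ (see \cite[Remark 2.6]{birkar}). By \eqref{neg}, $L$ is good over $X$, with positive part $\overline{L'}$.
\end{rem}

\begin{lem}\label{ample}
Let $L$ be an $\R$-Cartier divisor on a model $W$ of $X$. Assume that $L$ is good over $X$, with positive part $\bP$ and ample model $Y$. Then $W\dashrightarrow Y$ extracts no divisor, and $\bP_Y$ is the birational transform of $L$.
\end{lem}

\begin{proof}
Let $E$ be a prime divisor on $Y$. Take a resolution $q\colon V\to Y$ that dominates $W$, and let $E'$ be the birational transform of $E$. The fractional ideal $\mathcal J=q_*\mathcal O_V(E')$ defines a Cartier b-divisor $\mathbf J$, by $\mathcal J\mathcal O_{V'}=\mathcal O_{V'}(\mathbf J_{V'})$ on high models $V'$. We have $\mathbf J\le\overline{E'}$ and $\mathbf J(E)=1$. Since $\mathcal J$ is generated over $X$ after an ample twist, $\bP+\delta\mathbf J$ is nef over $X$ for small $\delta>0$.

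Suppose that $E$ is not a divisor on $W$, or that $\bP(E)<\overline L(E)$. Then $(\bP+\delta\mathbf J)_W\le L$ for small $\delta$. By \eqref{neg}, $\bP+\delta\mathbf J\in\cN(L/X)$, which contradicts the maximality of $\bP$.
\end{proof}

\begin{lem}\label{crit}
A triple $(X,B,\bM)$ has a log canonical modification if and only if $\bL$ is good over $X$. The modification $Y$ is then the ample model, and the positive part is $\overline{\bL_Y}$. In particular, $Y$ is unique, and its existence is local on $X$.
\end{lem}

\begin{proof}
If $Y$ is a log canonical modification, then $\overline{\bL_Y}$ is the greatest element of $\cN(\bL/X)$ by Remark \ref{basic} (ii). Conversely, suppose that $\bL$ is good, with positive part $\bP$ and ample model $Y$. Apply Lemma \ref{ample} to $\bL_W$ on a log resolution $W$. We get $\bP_Y=\bL_Y$. Hence $\bL_Y$ is ample over $X$ and $\overline{\bL_Y}\le\bL$, and we conclude by \eqref{lc}. By uniqueness, modifications over the members of an open cover glue.
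\end{proof}

\section{On nef b-divisors}\label{sec3}

The first lemma is proved by the intersection argument familiar from Izumi's inequality (cf.\ \cite{bfj}). What matters is that the constant does not depend on $\bG$.

\begin{lem}\label{izumi}
Let $v$ and $w$ be prime divisors over a normal variety $X$ such that the center of $v$ contains the center of $w$. There is $c>0$ such that $\bG(w)\ge c\,\bG(v)$ for every effective b-divisor $\bG$ with $-\bG$ nef over $X$.
\end{lem}

\begin{proof}
Let $T$ be the center of $w$. If $T$ is a divisor, then $v=w$. Otherwise, take a smooth model $f\colon W\to X$ on which $v$, $w$ and $f^{-1}(T)$ are divisors. The fiber over the generic point of $T$ is connected and meets $v$. So there are distinct prime divisors $v=E_0,E_1,\dots,E_k=w$ with $f(E_i)=f(E_{i-1}\cap E_i)=T$ for $i\ge1$.

Fix $i\ge1$. Let $C$ be a general complete intersection curve, for a fixed polarization, in a general fiber of $E_i\to T$. The numbers $a=E_{i-1}\cdot C>0$ and $b=-E_i\cdot C$ do not depend on the general choice.

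Let $\bG$ descend to $p\colon V\to W$. By \eqref{neg}, $\bG_V-p^*\bG_W$ is effective, and it is $p$-exceptional. We may choose $C$ so that $p$ is an isomorphism over its generic points, and so that these points lie on no component of $\bG_W$ other than $E_i$. Let $C'$ be its birational transform on $V$. Then
\[
0\ge\bG_V\cdot C'\ge\bG_W\cdot C\ge a\,\bG(E_{i-1})-b\,\bG(E_i).
\]
Thus $\bG(E_i)\ge(a/\max\{b,1\})\,\bG(E_{i-1})$. Combining these inequalities proves the lemma.
\end{proof}

For lc generalized pairs, results like the next lemma were obtained from the minimal model program in \cite{haconliu} and \cite{huliu}. We need it with no condition on singularities. The rings $\Lambda^+$ in the proof are the local rings of a relative Riemann--Zariski space (see \cite{temkin}).

\begin{lem}[Descent]\label{descent}
Let $X$ be a normal quasi-projective variety, $U\subset X$ a dense open subset, and $\bM$ a b-divisor nef over $X$ whose restriction over $U$ descends to $U$. Then $\bM$ descends to the normalized blow-up of a coherent ideal that is trivial on $U$.
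\end{lem}

\begin{proof}
Call such normalized blow-ups \emph{admissible}. Finitely many admissible models are dominated by a single one. Every model that is an isomorphism over $U$ is dominated by an admissible one \cite[Corollaire 5.7.12]{rg}. So we may replace $X$ by any model that is an isomorphism over $U$.

\setcounter{step}{0}
\begin{step}
Write $\bM_U$ as a combination of Cartier divisors. Extend their invertible sheaves to fractional ideals on $X$, and blow up these and $X\setminus U$. After subtracting an $\R$-Cartier divisor, we may assume that $\bM$ is zero over $U$, and that $X\setminus U$ is the support of an effective Cartier divisor.

Let $\bM=\overline M$ on a smooth model $f\colon W\to X$. Write $M=\sum r_iE_i$, where the $r_i$ are linearly independent over $\Q$ and the $E_i$ are integral divisors supported outside $f^{-1}(U)$. Fix $E=E_i$. It suffices to show that $\overline E$ descends to an admissible model.
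\end{step}

\begin{step}\label{two-lifts}
Let $T$ be a normal variety, and let $\gamma_1,\gamma_2\colon T\to W$ be morphisms such that $f\gamma_1=f\gamma_2$ maps the generic point into $U$. We claim that $\gamma_1^*E=\gamma_2^*E$.

By linear independence, it is enough to prove $\gamma_1^*M=\gamma_2^*M$. This can be tested on curves, so assume that $T$ is a smooth curve. The geometric generic fiber of $W\times_XT\to T$ is projective and connected. Hence its two points given by $\gamma_1$ and $\gamma_2$, if distinct, are joined by a chain of curves. We replace $T$ by a finite cover and treat one curve of the chain at a time. Then there are a smooth surface $\Sigma$, projective with connected fibers over $T$, and a morphism $\Sigma\to W$ over $X$, such that $\gamma_1$ and $\gamma_2$ come from sections of $\Sigma\to T$. The pullback of $M$ to $\Sigma$ is vertical and nef over $T$. By Zariski's lemma it is the pullback of a divisor on $T$, which proves the claim.

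The claim also holds when $T$ is the spectrum of a valuation ring over $\mathbb C$. Indeed, $(\gamma_1,\gamma_2)$ then factors through the normalization of the closure of its image in $W\times_XW$.
\end{step}

\begin{step}\label{integral}
Let $O$ be a valuation ring of $\mathbb C(X)$ with a center on $X$. Choose an affine neighborhood $\Spec A$ of the center with $U\cap\Spec A=\Spec A[1/\varpi]$. The valuation ring $O[1/\varpi]$ has a center $u\in U$. Let $\Lambda=\mathcal O_{X,u}$, with maximal ideal $\mathfrak m$ and residue field $k$, and put $\Lambda^+=\Lambda\cap O\supset A$. The maximal ideal of $O[1/\varpi]$ lies in $O$. Hence $\mathfrak m\subset\Lambda^+$, and $\mathfrak o=\Lambda^+/\mathfrak m$ is a valuation ring of $k$.

Pick a closed point $y_0$ of the fiber $W_u$, and a valuation ring $\mathfrak o_0$ of $k(y_0)$ with $\mathfrak o_0\cap k=\mathfrak o$. Properness gives a morphism $\Spec\mathfrak o_0\to W$. Let $e_0$ be an equation of $E$ at the image of the closed point. Since $k(y_0)/k$ is finite, there are an integer $m\ge1$ and $\theta\in\Lambda^\times$ with
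\begin{equation}\label{unit}
e_0(y_0)^m/\theta(u)\in\mathfrak o_0^\times.
\end{equation}

Cover $f^{-1}(\Spec A)$ by finitely many affine open sets $\Spec R$ on which $E$ has an equation $e$. Then $\varphi=e^m/\theta$ is a unit of the subring $R\Lambda$ of $\mathbb C(X)$. We claim that $\varphi$ and $\varphi^{-1}$ are integral over $R\Lambda^+$.

The ideal $\mathfrak mR$ of $R\Lambda$ is contained in $R\Lambda^+$. So we may check integrality modulo this ideal, and hence at the finitely many generic points $y$ of $W_u\cap\Spec R$. It therefore suffices to show that $\varphi(y)$ is a unit in every valuation ring $\mathfrak o_1$ of $k(y)$ containing $\mathfrak o$ and the image of $R$.

The ring $\mathfrak o'=\mathfrak o_1\cap k$ is a localization of $\mathfrak o$. The corresponding localization $\mathfrak o_0'$ of $\mathfrak o_0$ satisfies $\mathfrak o_0'\cap k=\mathfrak o'$. Any two extensions of a valued field embed in a common one, so $\mathfrak o_0'$ and $\mathfrak o_1$ have a common extension $\mathfrak o_2$ over $\mathfrak o'$. The two resulting morphisms $\Spec\mathfrak o_2\to W$ agree on $X$. By Step \ref{two-lifts}, $e(y)/e_0(y_0)\in\mathfrak o_2^\times$. With \eqref{unit}, this gives $\varphi(y)\in\mathfrak o_1^\times$, as claimed.
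\end{step}

\begin{step}
The integral equations in Step \ref{integral} involve finitely many elements $a_1,\dots,a_r$ of $\Lambda^+$. Write $a_j=b_j/c$ with $b_j,c\in A$ and $c\in\Lambda^\times$. Since $c^{-1}\in O[1/\varpi]$, we have $\varpi^n/c\in O$ for some $n$. The ideal $(c,b_1,\dots,b_r,\varpi^n)$ extends to a coherent ideal on $X$ that is trivial on $U$. The resulting admissible model has an open subset $\Spec A_O$, where $A_O\subset O$ is the normalization of $A[a_1,\dots,a_r,\varpi^n/c]$.

Let $w$ be a prime divisor over $\Spec A_O$. Its valuation ring contains the $a_j$ and one of the rings $R$, so $w(\varphi)=0$ for the corresponding $\varphi$. Thus $m\overline E$ is the b-divisor of $\theta$ over $\Spec A_O$.

The valuation rings containing $A_O$ form an open neighborhood of $O$ in the Riemann--Zariski space of $X$. This space is quasi-compact, so finitely many such neighborhoods cover it. Let $X'$ be an admissible model dominating the corresponding models. Every point of $X'$ is the center of a valuation, and so maps into one of the chosen sets $\Spec A_O$. Hence $\overline E$ descends to $X'$.\qedhere
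\end{step}
\end{proof}

\section{Proof of Theorem \ref{local}}\label{sec4}

We quote three results from minimal model theory.

\begin{thm}[{\cite{openai}, \cite[Theorem 1.1]{hjl}}]\label{gmm}
Let $(W,\Theta)$ be an lc pair, projective over a quasi-projective variety $X$. If $K_W+\Theta$ is pseudo-effective over $X$, then $(W,\Theta)$ has a good minimal model over $X$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2 and Section 4]{has}}]\label{small}
If $(X,B,\bM)$ is an lc generalized pair, then $(X,B,0)$ has a log canonical modification, and it is small.
\end{thm}

Indeed, it is shown in \cite{has} that such a pair $(X,B)$ is pseudo-lc, and that pseudo-lc pairs have small log canonical modifications.

\begin{thm}[{\cite[Theorem 1.3]{lx}, \cite[Theorem 1.4]{huliu}}]\label{closure}
Let $f\colon W\to X$ be a smooth model of a normal quasi-projective variety, $\Theta$ a boundary with simple normal crossing support, $M$ an $f$-nef divisor, and $U\subset X$ a dense open subset. Assume that
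\begin{itemize}
\item[(a)] every stratum of $\lfloor\Theta\rfloor$ meets $f^{-1}(U)$,
\item[(b)] on $f^{-1}(U)$ we have $K_W+\Theta+M\sim_{\R,U}E$, with $E$ effective and $f$-exceptional, and
\item[(c)] either $\overline M$ is NQC, or $K_W+\Theta+M\sim_{\R,X}\sum a_iF_i$, where the $F_i$ are the components of the fractional part $\{\Theta\}$.
\end{itemize}
Then $K_W+\Theta+M$ is good over $X$.
\end{thm}

We explain how this is a special case of the cited theorems. They give a good minimal model over $X$ for an lc generalized pair that is NQC \cite{lx} or linearly decomposable \cite{huliu}, provided that it has one over $U$ and all its lc centers meet $f^{-1}(U)$. By (b), a minimal model program over $U$ with scaling contracts $E$ and ends with a relatively trivial canonical divisor (\cite[Theorem 3.5]{birkar}, \cite[Section 3]{hanli}).

Linear decomposability asks that the generalized pair can be moved, staying lc, while its canonical divisor moves in a rational affine space. In the second case of (c), change $M$ within its $\sim_{\R,X}$ class so that $K_W+\Theta+M=\sum a_iF_i$. For all $(x_i)$ near $(a_i)$, the generalized pair $(W,\Theta+\sum(x_i-a_i)F_i,\overline M)$ is then lc, with canonical divisor $\sum x_iF_i$. So the condition holds. Remark \ref{basic} (iii) now gives the stated conclusion.

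The next proposition is the core of the paper. Its second assertion is needed in Section \ref{sec5}.

\begin{prop}\label{key}
Let $X$ be a model of a normal affine variety $S$, and let $(X,B,\bM)$ be a triple with $\bM$ nef over $S$. Let $s\in[0,1]$, and let $D\ge0$ satisfy $\Supp D\subset\Supp B$. Assume that
\[
H=\bM_X+s(K_X+B)+D
\]
is $\R$-Cartier and ample over $S$. Put $\bM'=0$ if $s<1$, and $\bM'=\bM$ if $s=1$.

Then $(X,B,\bM)$ has a log canonical modification $h\colon Y\to X$. Moreover, there are an lc generalized pair $(Y,\Xi,\bM')$ and a divisor $A$ ample over $S$ such that $K_Y+\Xi+\bM'_Y+A$ is $\R$-linearly equivalent to a positive multiple of $\bL_Y$.
\end{prop}

\begin{proof}
Put
\[
\bD=\overline H-(1-s)\bM-s\bL,
\]
so that $\bD_X=D$. If $s=0$, let $\mathcal G=\{\bD\}$. If $s>0$, let $\mathcal G$ be the set of b-divisors
\[
\bG=\overline H-(1-s)\bM-s\bQ=\bD+s(\bL-\bQ),\qquad\bQ\in\cN(\bL/X).
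\]
For $\bG\in\mathcal G$, the b-divisor $-\bG$ is nef over $X$, and $\bG\ge\bD$. Since $\bG_X\ge D\ge0$, we have $\bG\ge0$ by \eqref{neg}.

\setcounter{step}{0}
\begin{step}
We find a closed subset $Z\subsetneq X$, with complement $U$, such that
\begin{itemize}
\item[(1)] $\bD\le0$ over $U$, and the divisorial components of $Z$ are the components of $D$;
\item[(2)] for every prime divisor $w$ over $X$ with center in $Z$, there is $c_w>0$ with $\bG(w)\ge c_w$ for all $\bG\in\mathcal G$;
\item[(3)] if $s<1$, then $\bM$ descends to $U$ over $U$.
\end{itemize}

Let $Z_1$ be the union of the centers of all $v$ with $\bD(v)>0$. On a log resolution $W_0$ we have $\bD\le\overline{\bD_{W_0}}$ by \eqref{lc}. So $Z_1$ is the image of the components of $\bD_{W_0}$ with positive coefficient, and it is closed. It satisfies (1). If $w$ has center in $Z_1$, this center lies in the center of some $v$ with $\bD(v)>0$. Lemma \ref{izumi} gives $\bG(w)\ge c\,\bG(v)\ge c\,\bD(v)$, which is (2). If $s=0$, then $\bD=\overline H-\bM$ is effective, hence zero outside $Z_1$, which is (3). So we take $Z=Z_1$ when $s\in\{0,1\}$.

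Assume that $0<s<1$, and work over $U_1=X\setminus Z_1$. There $D=0$ and $\bD\le0$. By \eqref{lc}, this says that $(U_1,B,\bM/s)$ is lc. Let $\sigma\colon T\to U_1$ be the small modification given by Theorem \ref{small}, and put $P=K_T+B_T$. Then $P$ is $\sigma$-ample and $\bM_T+sP=\sigma^*H$. Put
\[
\mathbf F=\overline H-\bM-s\overline P.
\]
Its negative is nef over $U_1$ and its trace on $U_1$ is zero, so $\mathbf F\ge0$. We have $\bL_T=\sigma^*H+(1-s)P$. By \eqref{neg}, every $\bQ\in\cN(\bL/X)$ satisfies $\bQ\le\overline H+(1-s)\overline P$ over $U_1$. Therefore
\begin{equation}\label{lower}
\bG\ge(1-s)\mathbf F\quad\text{over $U_1$, for all }\bG\in\mathcal G.
\end{equation}

Let $Z_2\subset U_1$ be the image of the support of $\mathbf F$. It is closed in $U_1$, of codimension at least two. Put $Z=Z_1\cup Z_2$. Then (1) holds. By Lemma \ref{izumi}, $\mathbf F(w)>0$ for every $w$ over $U_1$ with center in $Z_2$, so \eqref{lower} gives (2). Over $U$ we have $\bM=\overline H-s\overline P$. Since $\bM$ is nef and $P$ is ample over $U$, the morphism $\sigma$ is an isomorphism over $U$. This gives (3).
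\end{step}

\begin{step}
We rewrite the trace of $\bL$ using a smaller boundary.

If $s<1$, Lemma \ref{descent} gives a model $\tau\colon X'\to X$ to which $\bM$ descends, and an effective Cartier divisor $R$ on $X'$, supported over $Z$, with $-R$ ample over $X$. Take a log resolution $f\colon W\to X$ such that $f^{-1}(Z)$ is a divisor, and which dominates $X'$ if $s<1$. By (1), $f^{-1}(Z)\subset\Supp B_W$. Put $L=\bL_W$, $M=\bM_W$ and
\[
G=\sum_{E\subset f^{-1}(Z)}\max\{c_E,\bD(E)\}\,E.
\]
Then $\Supp G=f^{-1}(Z)$. We have $\bD_W\le G$, and $G\le\bG_W$ for all $\bG\in\mathcal G$.

If $s=0$, then $G=\bD_W$, and we put $N=0$. If $s>0$, we put $N=(G-\bD_W)/s$. In both cases $N$ is effective, supported on $B_W$, and $f$-exceptional over $U$, and
\begin{equation}\label{relation}
f^*H=(1-s)M+s(L-N)+G.
\end{equation}
For $s>0$, the inequalities $G\le\bG_W$ say that $\bQ_W\le L-N$ for all $\bQ\in\cN(\bL/X)$. So, for every $s$, \eqref{neg} and Remark \ref{basic} (ii) give
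\begin{equation}\label{same}
\cN((L-tN)/X)=\cN(\bL/X)\qquad(0\le t\le1).
\end{equation}

Fix a small $\epsilon>0$, and put
\[
\Theta_0=B_W-\epsilon(G+N),\quad\mu=1-\epsilon(1-s),\quad\lambda=1+\epsilon s,\quad t=\frac{\epsilon(1+s)}{\lambda}.
\]
Then $\mu>0$, $0<t<1$, and the coefficients of $\Theta_0$ along $G+N$ lie in $(0,1)$. From \eqref{relation} we get
\[
K_W+\Theta_0+\mu M+\epsilon f^*H=\lambda(L-tN).
\]

If $s=1$, put $\Theta=\Theta_0$ and $\eta=\epsilon$. If $s<1$, put $\eta=\epsilon/2$. For small $\delta>0$, the divisor $\mu\bM_{X'}+\eta\tau^*H-\delta R$ is ample over the affine variety $S$. Let $A_0$ be a general effective divisor with small coefficients, $\R$-linearly equivalent to its pullback to $W$. Let $R'$ be the pullback of $R$, and put $\Theta=\Theta_0+\delta R'+A_0$.

Since $\Supp R'\subset\Supp G$, in both cases $\Theta$ is a boundary with simple normal crossing support and $\lfloor\Theta\rfloor=\lfloor\Theta_0\rfloor$. Moreover,
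\begin{equation}\label{adjoint}
K_W+\Theta+\bM'_W+\eta f^*H\sim_\R\lambda(L-tN).
\end{equation}
\end{step}

\begin{step}
We show that $K_W+\Theta+\bM'_W$ is good over $X$.

For $s=0$, this follows from Theorem \ref{gmm} and Remark \ref{basic} (iii), because $f$ is birational. For $s>0$, we check the hypotheses of Theorem \ref{closure}. No component of $G$ lies in $\lfloor\Theta\rfloor$, and $B_W$ has simple normal crossing support. Hence no stratum of $\lfloor\Theta\rfloor$ lies in $\Supp G=f^{-1}(Z)$, which is (a). By \eqref{relation} and (3), $L\sim_{\R,U}N$ over $U$. So $K_W+\Theta+\bM'_W\sim_{\R,U}\lambda(1-t)N$ there, which is (b). If $s<1$, then (c) holds because $\bM'=0$. If $s=1$, then
\[
K_W+\Theta+M\sim_{\R,X}\lambda\bigl((1-t)N-G\bigr),
\]
and the right side is supported on $\{\Theta\}$. So (c) holds again.
\end{step}

\begin{step}
By \eqref{adjoint} and \eqref{same}, both $L-tN$ and $\bL$ are good over $X$, with the same positive part. By Lemma \ref{crit}, the log canonical modification $h\colon Y\to X$ exists, and this positive part is $\overline{\bL_Y}$.

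By Lemma \ref{ample}, $W\dashrightarrow Y$ extracts no divisor and sends $L-tN$ to $\bL_Y$. Let $\Xi$ be the birational transform of $\Theta$. Then \eqref{adjoint} gives
\[
K_Y+\Xi+\bM'_Y+\eta h^*H\sim_\R\lambda\bL_Y.
\]
Since $\overline{\bL_Y}\le\overline{L-tN}$, we have $\overline{K_Y+\Xi+\bM'_Y}\le\overline{K_W+\Theta+\bM'_W}$. Hence $(Y,\Xi,\bM')$ is lc. For small $\delta'>0$, the divisor $A=\eta h^*H+\delta'\bL_Y$ is ample over $S$ and has the required property.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Lemma \ref{crit}, we may assume that $X$ is affine. Apply Proposition \ref{key} with $S=X$.
\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries}\label{sec5}

For ordinary pairs and for NQC generalized pairs, the following lemma is contained in \cite{hh} and \cite{tx}, respectively. We deduce it for every nef part by applying Theorem \ref{local} to a cone.

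\begin{lem}\label{cone}
Let $Y$ be a model of a normal affine variety $S$. Let $(Y,\Xi,\bM)$ be an lc generalized pair with $\bM$ nef over $S$, and let $A$ be ample over $S$. Then $L=K_Y+\Xi+\bM_Y+A$ is good over $S$.
\end{lem}

\begin{proof}
Choose a very ample Cartier divisor $H$ with $H-L$ ample, and a general effective $D\sim_\R H-L$. For small $\epsilon>0$, choose a general effective $A'\sim_\R A-\epsilon D$ with small coefficients. Put $\Xi'=\Xi+\epsilon D+A'$. Then $(Y,\Xi',\bM)$ is lc, and we may replace $L$ by $K_Y+\Xi'+\bM_Y$.

Consider the line bundle and the cone
\[
p\colon\widetilde Y=\Spec_Y\bigoplus_{m\ge0}\mathcal O_Y(mH)\to Y,\qquad C=\Spec\bigoplus_{m\ge0}H^0(Y,mH).
\]
The projective birational morphism $\rho\colon\widetilde Y\to C$ is an isomorphism outside the zero section $Y_0$. It maps $Y_0$ birationally onto $S\subset C$, so it is small.

An $\R$-Cartier b-divisor $\bQ$ over $Y$ has a pullback $p^*\bQ$. If $\bQ$ is nef over $S$, then $p^*\bQ$ is nef over $C$, because every complete curve on a model of $Y$ is contracted over $S$.

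Put $\widetilde B=p^*\Xi'+Y_0$, and take $K_{\widetilde Y}=p^*K_Y-Y_0$. Then $(\widetilde Y,\widetilde B,p^*\bM)$ is lc, with canonical divisor $p^*L$. Since $Y_0\sim-p^*H$, we have
\[
p^*L+(p^*D+Y_0)\sim_\R0,\qquad\Supp(p^*D+Y_0)\subset\Supp\widetilde B.
\]
So Theorem \ref{local}, with $s=1$, applies to $(C,\rho_*\widetilde B,p^*\bM)$. By Lemma \ref{crit} and Remark \ref{basic} (ii), $p^*L$ is good over $C$, and its positive part $\bP$ has trace $\rho_*p^*L$ on $C$. In particular, $\bP(Y_0)=0$.

An $\R$-Cartier b-divisor with coefficient zero along $Y_0$ can be restricted to $Y_0\simeq Y$. To do so, restrict its trace on a high model to the birational transform of $Y_0$. This operation preserves inequalities and sends $p^*\bQ$ to $\bQ$. Thus $\bP|_{Y_0}\le\overline L$, and $\bP|_{Y_0}$ is semi-ample over $S$. If $\bQ\in\cN(L/S)$, then $p^*\bQ\in\cN(p^*L/C)$. Hence $p^*\bQ\le\bP$, and so $\bQ\le\bP|_{Y_0}$. Therefore $\bP|_{Y_0}$ is the greatest element of $\cN(L/S)$.
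\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the log canonical modification exists, take it as $V$, with $s=1$ and $D=0$.

For the converse, we may assume that $X$ is affine. The divisor in (ii) defines a birational contraction over $X$. We replace $V$ by its target and $D$ by its pushforward. Then (i) still holds, and the divisor in (ii) is ample over $X$.

Apply Proposition \ref{key} to $(V,B_V,\bM)$ with $S=X$. We obtain a model $Y$ with $(Y,B_Y,\bM)$ lc. By the second assertion of the proposition and Lemma \ref{cone}, $\bL_Y$ is good over $X$. So $\bL$ is good over $X$ by Remark \ref{basic} (ii), and Lemma \ref{crit} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-pair}]
Apply Theorem \ref{local} with $s=1$ and $D=\Delta-B$. The divisor $-\Gamma$ is $f$-ample, and $f_*\Gamma=D\ge0$. By the negativity lemma, $\Gamma\ge0$ and $\Supp\Gamma=f^{-1}(Z)$ for a closed set $Z$. Over $X\setminus Z$, the morphism $f$ is an isomorphism and $\Delta=B$, so $(X,\Delta,\bM)$ is lc there. Conversely, if $B$ is the truncation of $\Delta$, then $B=\Delta$ on the lc locus. By uniqueness, $f$ is an isomorphism and $\Gamma=0$ over that locus.
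\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-free}]
We apply Theorem \ref{main} with $D=0$. For (i), take $s=0$, and let $V$ be $X$ or a model to which $\bM$ descends. For (ii), take $s=1/2$ and $V=X$. For (iii), we may assume that $X$ is affine and underlies a klt pair. By \cite{bchm}, any divisor on $X$ becomes $\R$-Cartier and relatively semi-ample on some small model $V$. Apply this to $\bM_X+\frac12(K_X+B)$, and take $s=1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-mono}]
Let $Y$ be the log canonical modification of $(X,B,\bM)$. The divisor
\[
t\bL_Y=t\bM_Y+t(K_Y+B'_Y)+t(B_Y-B'_Y)
\]
is semi-ample over $X$. Apply Theorem \ref{main} to $(X,B',t\bM)$ with $V=Y$ and $s=t$.
\end{proof}

\section{Proof of Theorems \ref{sharp} and \ref{surface}}\label{sec6}

All our counterexamples use one test.

\begin{rem}\label{test}
Let $Y$ be a log resolution of a triple, with $\bL_Y$ nef over $X$. Then $\overline{\bL_Y}$ is the greatest element of $\cN(\bL/X)$. So the log canonical modification exists if and only if $\bL_Y$ is semi-ample over $X$. This fails if $\bL_Y$ restricts, on a smooth curve contracted over $X$, to a nonzero real multiple of a non-torsion class of degree zero.
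\end{rem}

\begin{ex}\label{ex1}
Let $T$ be the blow-up of $\mathbb P^2$ at nine very general points of a smooth cubic, and let $C$ be the birational transform of the cubic. Then $C\sim-K_T$ is nef, and $\mathcal O_C(C)$ is non-torsion of degree zero. Let $A$ be an ample Cartier divisor, and let $p\colon Y\to T$ be the total space of $\mathcal O_T(-A)$. Let $f\colon Y\to X$ be the contraction of the zero section $E$ to the vertex of the affine cone. Since $H^i(T,mA)=0$ for $i>0$ and $m\ge0$, the threefold $X$ has rational singularities.

Put $F=f_*p^*C$, so that $K_X\sim-F$. For $a>0$ and $b\in[0,1]$, consider
\[
B=bF,\qquad\bM=\overline{a\,p^*C}.
\]
Then $Y$ is a log resolution, and $\bL_Y\sim_\R(a+b-1)p^*C$. Apply Remark \ref{test} to the curve $C\subset E$. It shows that there is no log canonical modification when $a+b>1$.
\end{ex}

\begin{ex}\label{ex2}
Let $s<0$. On an elliptic curve $C$, choose integral divisors $A_1$ and $A_2$ of degrees $2$ and $3$ such that $2A_2-3A_1$ is not torsion. Let $Y_0$ be the total space of $\mathcal O_C(-A_1)\oplus\mathcal O_C(-A_2)$, and let $X=\Spec H^0(Y_0,\mathcal O_{Y_0})$. The morphism $Y_0\to X$ contracts exactly the zero section $S_1\cap S_2$, where $S_i$ is the zero locus of the $i$th coordinate.

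Blow up $S_1\cap S_2$, with exceptional divisor $E_1$. Then blow up $E_1\cap S_2$, with exceptional divisor $E_2$. Birational transforms keep their names. We get $f\colon Y\to X$ and $p\colon Y\to C$, and the divisors $S_1,E_1,E_2,S_2$ form a chain. With $F=S_1+S_2$, we have $K_Y+E_1+E_2+F\sim0$ and
\begin{equation}\label{lin}
S_1+E_1+E_2\sim-p^*A_1,\qquad S_2+E_1+2E_2\sim-p^*A_2.
\end{equation}

On $C_0=E_1\cap E_2\simeq C$, these relations give
\[
E_1|_{C_0}\sim A_2-2A_1,\qquad E_2|_{C_0}\sim A_1-A_2.
\]
Both have degree $-1$. So $C_0$ is a negative section of each ruled surface $E_i$, and $\overline{NE}(Y/X)$ is spanned by $C_0$ and the fibers $\ell_i\subset E_i$. On $(C_0,\ell_1,\ell_2)$, the divisor $F$ has degrees $(0,1,1)$, and $E_1-E_2$ has degrees $(0,-3,2)$. Hence
\[
M=-s\Bigl(F+\frac13(E_1-E_2)\Bigr)
\]
is nef over $X$. Put $\bM=\overline M$.

From \eqref{lin} we also get
\[
S_1\sim S_2+E_2+p^*(A_2-A_1),\qquad S_2\sim2S_1+E_1+p^*(2A_1-A_2).
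\]
Both divisors on $C$ have degree one. Moreover, $S_1$ is disjoint from $S_2\cup E_2$, and $S_2$ is disjoint from $S_1\cup E_1$. So $|2F|$ is free. Let $B$ be the image in $X$ of a general member. Then $Y$ is a log resolution of $(X,B,\bM)$, and $K_Y+B_Y\sim F$. It follows that
\[
\bM_X+s(K_X+B)\sim_\R0.
\]
The divisor $\bL_Y\sim F+M$ is nef over $X$, and its restriction to $C_0$ is $-\frac s3(2A_2-3A_1)$. By Remark \ref{test}, there is no log canonical modification.
\end{ex}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) For $s<0$, use Example \ref{ex2}. For $s>1$, use Example \ref{ex1} with $a=s$ and $b=0$.

(ii) In Example \ref{ex1} with $b=1$, we have $\bM_X+s(K_X+B)-aB\sim_\R0$ for every $s$. So $D\ge0$ is needed, and $a>0$ may even be arbitrarily small. Next take $a=2$ and $b=0$. Since $X$ is affine, $\bM_X+sK_X+D\sim_\R0$ for some $D\ge0$. So the condition on the support is needed.

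(iii) Example \ref{ex1} has rational singularities. The cone over an elliptic curve in Section \ref{sec1} is log canonical, and Remark \ref{test} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
We work near a point $x\in X$, and shrink $X$ freely. Let $V\to X$ be the log canonical modification of $(X,B,0)$. Suppose that $V$ is $\Q$-factorial. Pushforward preserves nefness on surfaces, so $\bM_V$ is nef and $\bL_V$ is ample over $X$. Then Theorem \ref{main} gives the log canonical modification.

Suppose that $V$ is not $\Q$-factorial. By the classification of lc surface singularities \cite[Section 4.1]{km}, $V$ has a simple elliptic or cusp point outside $\Supp B_V$. As $B_V$ contains all exceptional curves, $V=X$ and $B=0$ near $x$. It remains to treat this case.

Take a resolution $f\colon Y\to X$ with $K_Y+E=f^*K_X$, where the exceptional divisor $E$ is an elliptic curve or a cycle of smooth rational curves. Assume first that $\bM_Y\cdot C>0$ for a component $C$ of $E$. The divisor $E-C$ is zero or a chain of rational curves. Contracting it gives a $\Q$-factorial model $V'$, on which $\bL_{V'}\sim_{\R,X}\bM_{V'}$ is ample over $X$. Theorem \ref{main} applies again.

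Otherwise $\bM_Y$ is numerically trivial over $X$. Then $\overline{\bM_Y}-\bM$ is effective, its negative is nef over $X$, and it vanishes along $E$. By Lemma \ref{izumi}, it is zero over a neighborhood of $x$. So this is exactly the case where $\bM$ is numerically trivial over $x$, and $Y$ is a log resolution. By Remark \ref{test}, the log canonical modification exists if and only if $\bM_Y$ is semi-ample over $X$. Since $\bM_Y$ is numerically trivial, this holds if and only if $\bM_X$ is $\R$-Cartier at $x$.
\end{proof}

\end{document}
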